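# Finite Operator Product Expansions in the Non-Unitary Virasoro Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four-point functions of identical primaries that satisfy crossing with finitely many Virasoro blocks, without assuming unitarity or modular invariance. For every complex central charge and any number of blocks, we prove that vacuum exchange forces the external operator to be degenerate. This was argued heuristically by Esterlis, Fitzpatrick and Ramirez. We also prove that their numerical lists of solutions to $[\phi]\times[\phi]=[1]$ and $[\phi]\times[\phi]=[1]+[\phi]$ are complete. Outside a countable set of central charges, we remove the assumption about the vacuum and classify all finite solutions with scalar exchange. If spins and logarithms are allowed, the weights must still be those of a Coulomb gas integral. The main tool is a Verlinde loop operator, which we construct on arbitrary analytic functions of the cross-ratio.

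## 1 Introduction and Summary

A solution of the crossing equation usually involves infinitely many exchanged operators. In two dimensions, finitely many Virasoro families can be enough. The familiar mechanism is a null vector, which makes the correlator obey a differential equation [1]. This paper determines to what extent any other mechanism exists.

Esterlis, Fitzpatrick and Ramirez [2] posed this question for a scalar primary $\phi$ of weight $h=\bar h$, with no unitarity assumption. They searched numerically for solutions with

$$[\phi]\times[\phi]=[1],\qquad [\phi]\times[\phi]=[1]+[\phi],\qquad [\phi]\times[\phi]=[1]+[\epsilon]. \tag{1.1}$$

Whenever the vacuum was present, $\phi$ turned out to be degenerate. They also found one line of solutions without the vacuum,

$$[\phi]\times[\phi]=[\epsilon],\qquad c=32h+1,\qquad h_\epsilon=\tfrac43h. \tag{1.2}$$

To explain the first observation they sketched an argument based on the Liouville crossing kernel [3]. The integral formula for that kernel does not apply for $c\le1$, and their argument does not constrain solutions without the vacuum.

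We consider an arbitrary finite expansion,

$$[\phi]\times[\phi]=[\mathcal O_1]+\dots+[\mathcal O_N], \tag{1.3}$$

with complex weights and coefficients. Write

$$c=1+6Q^2,\qquad Q=b+b^{-1},\qquad h_{r,s}=\tfrac14Q^2-\tfrac14(rb+sb^{-1})^2 .$$

A weight is *degenerate* if it equals $h_{r,s}$ for positive integers $r,s$. Our first two results hold for every $c\in\mathbb C$.

**Result 1.** *Suppose that a solution of the form (1.3) contains the vacuum, and that any other exchanged primary with vanishing antiholomorphic weight is a current of positive integer weight. Then $h$ is degenerate.*

The spins of the exchanged operators are otherwise unrestricted. For scalar exchange, the condition on currents is empty.

**Result 2.** *If $h\ne0$, the first two OPEs in (1.1) occur only for minimal model operators. Explicitly, $c=1-6(p-q)^2/pq$ with $p,q$ coprime, and*

$$\begin{aligned}
[\phi]\times[\phi]=[1]:&\qquad h=\tfrac14(p-2)(q-2),\qquad p,q\ge3,\\
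[\phi]\times[\phi]=[1]+[\phi]:&\qquad h=\tfrac25q-1,\qquad p=5,\ q\ge2.
\end{aligned}\tag{1.4}$$

These are the lists of [2]. The points $(c,h)=(0,2)$ and $(-2,1)$ also appear in the plots there, but at each of them a required block diverges.

The next two results do not assume that the vacuum appears. They require $b^2\notin\mathbb Q$, which excludes only a countable set of real central charges. We call such $b^2$ irrational, whether or not it is real.

**Result 3.** *Let $b^2$ be irrational, and allow arbitrary spins and logarithmic blocks. For any non-zero solution of the form (1.3), there are positive integers $r,s$ such that*

$$h=h_{r/2,\,s/2}, \tag{1.5}$$

*and every exchanged holomorphic or antiholomorphic weight is of the form*

$$h_{m,n},\qquad m\in\{1-r,3-r,\dots,r-1\},\qquad n\in\{1-s,3-s,\dots,s-1\}. \tag{1.6}$$

These are the weights of a Coulomb gas integral with four equal charges and with $r-1$ and $s-1$ screening operators of the two kinds [4].

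**Result 4.** *Let $b^2$ be irrational, let all exchanged operators be scalars, and exclude logarithms. Up to normalization, the non-zero solutions of the form (1.3) are exactly the following:*

- *the Dotsenko–Fateev correlators, with $h=h_{r,s}$ degenerate and the $rs$ exchanged weights $h_{2i-1,2j-1}$, $1\le i\le r$, $1\le j\le s$;*
- *the one-block solution (1.2).*

Both families were known to exist [2,4]. The new statement is that there are no others, for any $N$. At rational $b^2$ we do not classify solutions beyond Results 1 and 2.

Much of the progress since [2] has been for unitary theories with $c>1$. There the lightcone bootstrap produces infinite towers of primaries [5], and locality together with modular invariance shows that one primary current implies infinitely many [6]. Crossing transformations have been constructed rigorously for $c>25$ and exchanged weights in the Liouville continuum [7]. Kernels for $c\le1$ have been studied in [8]. None of these works gives the classification above, and we do not use them.

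Our method is based on the Verlinde loop operator [9]. Its action on generic Virasoro blocks, equation (2.5) below, is due to [10,11]. The same monodromies are used at $c=1$ in [12], and at $b^2\in\mathbb Z_{<0}$ in [13], where analyticity of the blocks is an assumption. The operator is diagonal in one channel and shifts the exchanged momentum in the other. A function that is a finite sum in both channels therefore forces a shift coefficient to vanish. This kind of truncation is familiar from finite-dimensional representations of the Askey–Wilson algebra [14].

To turn this idea into a proof, the operator must act on actual functions, and its shift formula must be controlled at the singular parameter values where the solutions lie. Section 2 states the properties we need. Section 3 derives the four results from them. Section 4 and the appendix construct the operator and prove those properties.

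## 2 Bootstrap Review

We label weights by momenta:

$$\Delta(P)=\tfrac14Q^2-P^2,\qquad h=\Delta(P_\phi),\qquad P_{m,n}=\tfrac12(mb+nb^{-1}).$$

Let $\Lambda=\{P_{m,n}:m,n\in\mathbb Z\}$, which we call the lattice.

On the Verma module of weight $\Delta=\Delta(P)$, the coupling to two copies of $\phi$ is the linear functional

$$\rho(|\Delta\rangle)=1,\qquad \rho(L_{-k}w)=\big(\Delta_w+(k-1)h\big)\rho(w),$$

where $\Delta_w$ is the $L_0$ eigenvalue of $w$. The block *exists* when $\rho$ vanishes on all null states. It is then the series

$$\mathcal F_P(z)=\sum_{\ell\ge0}z^{\Delta+\ell-2h}\rho(w_\ell), \tag{2.1}$$

where $w_\ell$ is the level-$\ell$ vector of the irreducible module that represents $\rho$ through the Gram form. We abbreviate $\mathcal F_{m,n}=\mathcal F_{P_{m,n}}$, so the vacuum block is $\mathcal F_{1,1}$.

We use the following standard facts [15,16].

**(i)** The Kac determinant at level $\ell$ is proportional to $\prod_{mn\le \ell}(\Delta-h_{m,n})^{\mathsf p(\ell-mn)}$, where $m,n\ge1$ and $\mathsf p$ counts partitions.

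**(ii)** At $\Delta=h_{m,n}$ there is a singular vector at level $mn$. The functional $\rho$ vanishes on it exactly when

$$\prod_{i,j}P_{i,j}\,(2P_\phi+P_{i,j})=0, \tag{2.2}$$

where $i=1-m,3-m,\dots,m-1$ and $j=1-n,3-n,\dots,n-1$. This always holds if $m$ and $n$ are both odd.

**(iii)** If $b^2=-p$ is a negative integer and $1\le n\le p$, this singular vector generates all null states.

**(iv)** If $b^2$ is irrational, the coefficients of $\mathcal F_P$ have at most simple poles, at $P=\pm P_{m,n}$ with $m,n\ge1$. The residue is proportional to $\mathcal F_{m,-n}$.

Suppose that $h_{m,n}$ has only one pair of positive labels and that (2.2) holds. Then $\mathcal F_{m,n}$ is the limit of $\mathcal F_P$ as $P\to P_{m,n}$. Indeed, by (i) the inverse Gram matrix has only a simple pole along the null states, while each of the two couplings has a zero there.

For irrational $b^2$, let $\mathcal F_P^{(k)}$ with $k\ge0$ be the coefficient of $\eta^k$ in $\mathcal F_{P+\eta}$. These are the *logarithmic blocks*, and they include the ordinary ones. We identify $P$ with $-P$, and at $P=0$ only even $k$ occur. Their leading terms show that they are linearly independent.

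A solution of the form (1.3) is a finite sum

$$G(z,\bar z)=\sum_i a_i\,\mathcal F_{P_i}(z)\,\mathcal F_{\bar P_i}(\bar z)=G(1-z,1-\bar z), \tag{2.3}$$

where logarithmic blocks are admitted only in Result 3. For this equation to make sense, the blocks in it must converge near $0$ and continue analytically along $(0,1)$. We assume nothing about the convergence of other blocks.

Collect terms as $G=\sum_j f_j(z)\mathcal F_j(\bar z)$, with distinct antiholomorphic blocks $\mathcal F_j$. By linear independence, each $f_j(1-z)$ is a combination of the $f_k(z)$. Hence **each $f_j$ is a finite sum of blocks in both channels.**

We also need a notion of limit for formal series. Let $b$, $P_\phi$ and finitely many momenta $P_j$ depend holomorphically on $\eta$, with no $P_j$ identically equal to a lattice point. Let the $a_j(\eta)$ be meromorphic. Expand $F(\eta)=\sum_j a_j\mathcal F_{P_j}$ in $\eta$, order by order in $z$. The exponents are expanded too, which produces powers of $\log z$. If no negative power of $\eta$ survives, we call the constant term $\lim F(\eta)$. We also allow two parameters, with the limits taken in succession.

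**The loop operator.** *Suppose that*

$$2bP_\phi-b^2\notin\mathbb Z_{>0}. \tag{2.4}$$

*Then there is a linear operator $A$, acting on functions analytic near $(0,1)$, with the following two properties.*

**(T)** *A crossed block $\mathcal F_P(1-z)$ is an eigenfunction with eigenvalue $2\cos2\pi bP$. A crossed logarithmic block is annihilated by a power of $A-2\cos 2\pi bP$.*

**(S)** *For $P\notin\Lambda$, define*

$$\hat A\,\mathcal F_P=D(P)\,\mathcal F_{P+b}+E(P)\,\mathcal F_P+D(-P)\,\mathcal F_{P-b}, \tag{2.5}$$

$$D(P)=\frac{4\pi^2\,\Gamma(2bP)\,\Gamma(2bP+b^2)\,\Gamma(1+2bP+b^2)\,\Gamma(1+2bP+2b^2)}{\Gamma(x)^4\,\Gamma(x+2bP_\phi)^2\,\Gamma(x-2bP_\phi)^2}, \tag{2.6}$$

*where $x=b(P+P_{1,1})$, and $E$ is a certain even meromorphic function, regular off the lattice. If $\lim F(\eta)$ exists, so does $\lim\hat AF(\eta)$. If the first limit is the convergent expansion of a function $F$ at $z=0$, the second is the convergent expansion of $AF$.*

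The sign of $P_\phi$ is free. Condition (2.4) fails for both signs only if $h$ is degenerate and $-2b^2\in\mathbb Z_{\ge2}$. Replacing $b$ by $b^{-1}$ gives a second operator $\tilde A$, which we call the dual.

We record three consequences.

First, if $F$ is a finite sum of crossed blocks, then by (T)

$$\Pi(A)F=0 \tag{2.7}$$

for a monic polynomial $\Pi$. We denote its degree by $d$.

Second, for irrational $b^2$,

$$\Pi(A)\,\mathcal F^{(k)}_P=\text{coefficient of }\eta^k\text{ in }\Pi(\hat A)\,\mathcal F_{P+\eta}. \tag{2.8}$$

To see this, note that the poles in $\eta$ have bounded order. The constant term of such a Laurent series is the limit of its average over $\eta\to\zeta\eta$, with $\zeta$ running over the $K$th roots of unity for large $K$. So (S) applies.

Third, let $b^2$ be irrational, and let $m,n$ be odd with $n>0$. The blocks are regular at $P_{m,n}$, and $D(\pm P_{m,n})$ is finite. By (S), $E(P_{m,n})$ is finite too, so (2.5) holds as written on these blocks. Moreover,

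$$D(-P_{1,n})=0, \tag{2.9}$$

because the numerator of (2.6) has a double pole there and $\Gamma(x)^4$ has a pole of order four. Thus (2.5) preserves the span of the blocks with $m>0$.

## 3 Results

### 3.1 $[\phi]\times[\phi]=[\mathcal O_1]+\dots+[\mathcal O_N]$

We first prove Result 3. Let $b^2$ be irrational, and let $F\neq0$ be a finite sum of logarithmic blocks in both channels. Let $\Sigma=-\Sigma$ be the set of momenta in its expansion at $z=0$.

Group the momenta into *rows*. Off the lattice, a row is a set $\pm(P+b\mathbb Z)$. On the lattice, it is a set $\{P_{m+2j,\pm n}:j\in\mathbb Z\}$. By (2.8) and (iv), $A$ does not mix different rows.

In a row that meets $\Sigma$, choose a *top* element $P\in\Sigma$ as follows. Off the lattice, take the last element of $\Sigma$ along $P+b\mathbb Z$. On the lattice, take the $P_{m,n}\in\Sigma$ with the largest $m$, and take $n\ge0$ if both signs of $n$ occur at that $m$. Note that $m\ge0$. We claim that

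$$\pm2P_\phi=P+P_{1,1}+jb+lb^{-1}\qquad\text{for some integers } j,l\ge0. \tag{3.1}$$

Let $k$ be the largest index for which $\mathcal F^{(k)}_P$ occurs in $F$, and let $a\neq0$ be its coefficient. Suppose first that $P\ne0$. In $\Pi(A)F$, the block $\mathcal F^{(k)}_{P+db}$ can be reached only by $d$ upward steps from $P$. Our choice of the sign of $n$ ensures that no residue from (iv) contributes to it. Its coefficient is therefore

$$a\prod_{j=0}^{d-1}D(P+jb).$$

In these factors, every Gamma function that does not involve $P_\phi$ is finite. By (2.7) the product vanishes. So one of the $\Gamma(x\pm2bP_\phi)$ has a pole, which is (3.1).

If $P=0$ and (3.1) fails, then $\prod_jD(\eta+jb)$ has a simple pole at $\eta=0$. The upward and downward steps contribute equally, since $k$ is even. Then $\Pi(A)F$ contains $\mathcal F^{(k+1)}_{db}$ with a non-zero coefficient, again contradicting (2.7). This proves the claim.

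An off-lattice row has two top elements, one along $P+b\mathbb Z$ and one along $-P+b\mathbb Z$. Their sum is a non-negative integer multiple of $b$. Adding the two equations (3.1) gives

$$\pm2P_\phi\pm2P_\phi=rb+sb^{-1},\qquad r,s\ge1,$$

with independent signs. The right side is non-zero, so $2P_\phi\in\Lambda$. But then (3.1) puts $P$ on the lattice, a contradiction. Hence $\Sigma\subset\Lambda$.

Now take any $P_{m,n}\in\Sigma$. Applying (3.1) to the top of its row gives

$$\pm2P_\phi=P_{r,s},\qquad r>|m|,\qquad s>-|n|,\qquad r-m\text{ and }s-n\text{ odd}.$$

Since $b^2$ is irrational, $h$ determines the pair $(r,s)$ with $r>0$. The same argument for $\tilde A$ gives $|s|>|n|$, and therefore $s>|n|$. This is (1.5) and (1.6). Applying it to every $f_j$, and then exchanging $z$ and $\bar z$, proves Result 3.

### 3.2 Scalar Exchange

For Result 4, let $\Sigma=-\Sigma$ be the set of exchanged momenta, and let $V$ be the span of their blocks. Each $f_j$ is now a multiple of a single block, so the crossed blocks also form a basis of $V$. By (T), $A$ and $\tilde A$ preserve $V$ and are diagonalizable on it. We keep the integers $r,s$ of (1.5).

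Take $P_{m,n}\in\Sigma$ with $m<r-1$. By (1.6), the factors $\Gamma(x\pm2bP_\phi)$ in $D(P_{m,n})$ are finite. Inspection of the other factors gives two rules.

- **If $n>0$, or $m\le-3$, or $(m,n)=(-2,0)$, then $P_{m+2,n}\in\Sigma$.** In these cases $D(P_{m,n})$ is finite and non-zero. The other two terms of (2.5), including their residues, do not involve the momentum $\pm P_{m+2,n}$.
- **The cases $(m,n)=(0,0)$ and $(-1,0)$ are impossible.** Here $D$ has a simple pole, and $A\mathcal F_{m,n}$ contains a logarithm, so it is not in $V$. For $(0,0)$ we saw this in section 3.1. For $(-1,0)$, the pole must cancel against a pole of $E$. This leaves a non-zero multiple of $\lim\eta^{-1}(\mathcal F_{b/2+\eta}-\mathcal F_{b/2-\eta})$.

Suppose that $r,s$ are not both even and that $(r,s)\ne(1,1)$. Exchanging $b$ and $b^{-1}$ if necessary, we may take $r\ge2$.

If some $P_{m,n}\in\Sigma$ has $n>0$, the first rule gives $P_{r-1,n}\in\Sigma$. This momentum is degenerate and violates (2.2), so its block does not exist. Otherwise $\Sigma$ contains some $P_{m,0}$ with $m\le0$, and the first rule leads to one of the two impossible cases. Either way we have a contradiction.

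If $(r,s)=(1,1)$, then $\Sigma=\{0\}$. Thus $h=3Q^2/16$ and $h_\epsilon=Q^2/4$, which is (1.2).

Finally, let $r,s$ be even, so that $h$ is degenerate and all the $m,n$ are odd. On $V$, the operator $A$ has at most $r/2$ distinct eigenvalues, namely $-2\cos\pi mb^2$. It therefore satisfies a monic polynomial of degree $r/2$.

If $\Sigma$ contained $P_{m,n}$ with $m<0<n$, this polynomial applied to $\mathcal F_{m,n}$ would contain $\mathcal F_{m+r,n}$ with a non-zero coefficient. So, up to overall sign, only $m,n>0$ occur.

The first rule raises $m$ as far as $r-1$. Applied to $P_{-m,-n}$, it lowers $m$ as far as $1$. The dual operator does the same for $n$. Hence every pair of odd integers with $0<m<r$ and $0<n<s$ occurs, which is the Dotsenko–Fateev spectrum.

Two independent solutions would have a non-zero combination that omits one of these blocks. The solution is therefore unique up to normalization, and Result 4 follows.

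### 3.3 $[\phi]\times[\phi]=[1]+\cdots$

We now prove Result 1. If $b^2$ is irrational, the vacuum weight $h_{1,1}$ belongs to (1.6) only when $r,s$ are even, and then $h$ is degenerate.

For rational $b^2$, suppose that $h$ is not degenerate, so that (2.4) holds. Up to normalization, the coefficient of the antiholomorphic vacuum block in $G$ is

$$F=\mathcal F_{1,1}+\sum_j a_j\mathcal F_{P_j},\qquad \Delta(P_j)\in\mathbb Z_{>0},$$

and it satisfies (2.7). The upward steps from the vacuum have coefficients $D_k\equiv D(P_{2k-1,1})$, $k\ge1$:

$$D_k=\frac{4\pi^2\,\Gamma(1+(2k-1)b^2)\,\Gamma(1+2kb^2)\,\Gamma(2+2kb^2)\,\Gamma(2+(2k+1)b^2)}{\Gamma(1+kb^2)^4\,\Gamma(1+kb^2+2bP_\phi)^2\,\Gamma(1+kb^2-2bP_\phi)^2}. \tag{3.2}$$

The last two Gamma functions have poles only at $P_\phi=\pm P_{k,l}$ with $l\ge1$. They are therefore finite. Up to $b\to b^{-1}$, there are three cases.

**Positive $b^2$.** Take $b>0$. The vacuum has only the labels $(1,1)$, and positive weights are not degenerate. So $F$ is the limit of the same sum with every momentum shifted by $\eta$.

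The currents have $|\mathrm{Re}\,P_j|<P_{1,1}$. In $\Pi(A)F$, the exponent with smallest real part is then $h_{2d+1,1}-2h$, and it arises only from $d$ upward steps from the vacuum. Its coefficient is $D_1\cdots D_d\neq0$, contradicting (2.7).

**$b^2=-p/q$ with coprime $p,q\ge2$.** Here we recall a standard argument [1,15]. The vacuum has a second singular vector, with labels $(q-1,p-1)$. These labels are not both odd, and no $P_{i,j}$ in (2.2) vanishes. Existence of the vacuum block then requires $2P_\phi=P_{i,j}=P_{i+q,j+p}$ for some $i,j$ in the range of (2.2). So $h=h_{(i+q)/2,(j+p)/2}$ lies in the Kac table of the minimal model and is degenerate.

**$b^2=-p$ with $p\ge1$ an integer.** Now $\Lambda=\{P:2bP\in\mathbb Z\}$. Every lattice point is $\pm P_{m,n}$ for a unique pair with $m\ge1$ and $1\le n\le p$. In particular, $2bP_\phi\notin\mathbb Z$.

Any lattice block $\mathcal F_{m,n}$ in $F$ has $m,n$ odd. Otherwise (2.2) would require $4bP_\phi=j-ip$, with $i\equiv m-1$ and $j\equiv n-1$ modulo $2$. But the weight

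$$h_{m,n}=\frac{(n-mp)^2-(p-1)^2}{4p}$$

is an integer, so $n-mp\equiv p-1$ modulo $2$. This makes $j-ip$ even and $2bP_\phi$ an integer, which is excluded.

We represent $F$ as a double limit. Put $b^2=-p+\eta_2$, and replace each lattice momentum by $P_{m,n}+\eta_1$, with $P_{m,n}$ evaluated at the deformed $b$. Keep $P_\phi$ and the off-lattice momenta fixed. The limit $\eta_1\to0$ gives the block of the Verma module divided by its level-$mn$ singular vector. By (iii), the Gram matrices of this quotient remain invertible at $\eta_2=0$. So the second limit returns $F$.

Apply $\Pi(\hat A)$. The off-lattice terms are regular and remain off the lattice. By (2.9), after the first limit the other terms are a combination of blocks $\mathcal F_{m,n}$ with $m\ge1$ and $1\le n\le p$. These blocks have limits with distinct weights. Since the total has a limit by (S), each coefficient has one as well.

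Let $\mathcal F_{2j-1,1}$ be the last block with $n=1$ in $F$. The coefficient of $\mathcal F_{2j+2d-1,1}$ in $\Pi(A)F$ is a non-zero multiple of $\lim D_j\cdots D_{j+d-1}$. At $b^2=-p$, each of the four Gamma functions in the numerator of (3.2) has a simple pole, and so does $\Gamma(1+kb^2)$. Each $D_k$ therefore has a finite non-zero limit. This contradicts (2.7) and proves Result 1.

### 3.4 $[\phi]\times[\phi]=[1]$ and $[\phi]\times[\phi]=[1]+[\phi]$

By Result 1, $h=h_{r,s}\neq0$ is degenerate. Let $V$ again be the span of the exchanged blocks. It is also spanned by their crossed versions.

For irrational $b^2$, Result 4 would require $h_{3,1}=h_{2,1}$ or $h_{1,3}=h_{1,2}$. These give $b^{\pm2}=-2/5$, so there is no solution.

At a minimal model central charge, section 3.3 places $h$ in the Kac table. For every operator $k$ in the minimal model fusion product $\phi\times\phi$, the product $F_{1k}F_{k1}$ of crossing matrix entries is a non-zero ratio of quantum dimensions [17]. So $V$ contains every block in that fusion product. Conversely, the block of weight $h$ exists only if the fusion rules allow it. The OPE is therefore the minimal model one.

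That fusion product has $\min(r,q-r)\min(s,p-s)$ terms. If it has two, the second is $\phi_{1,3}$ or $\phi_{3,1}$. This gives (1.4).

It remains to exclude positive rational $b^2$ and $b^2=-p$. We first show that in both cases

$$h\ge-\tfrac15. \tag{3.3}$$

By continuity in $b$, the vacuum block satisfies the null-vector equation of $h_{r,s}$ [1]. This equation is Fuchsian, with singular points $0,1,\infty$. The span $W$ of $\mathcal F_{1,1}(z)$ and $\mathcal F_{1,1}(1-z)$ has a basis of blocks, with weights $\{0\}$ or $\{0,h\}$.

The space $W$ is invariant under crossing. It is also invariant under $F(z)\mapsto(1-z)^{-2h}F(z/(z-1))$, which multiplies each block by a constant. Hence a weight $\Delta$ contributes the exponent $\Delta-2h$ at $0$ and at $1$, and the behavior $z^{-\Delta}$ at infinity.

If $\dim W=1$, it follows that $[z(1-z)]^{2h}\mathcal F_{1,1}$ is a polynomial of degree $4h$. If $\dim W=2$, the Wronskian times $[z(1-z)]^{3h+1}$ is a polynomial of degree $5h+1$. This proves (3.3).

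For $b^2>0$, every non-zero degenerate weight is less than $-\frac12$, so that case is excluded. For $b^2=-p$, choose the labels with $1\le s\le p$.

**The case $s\ge2$.** Here $p\ge2$, so $\tilde A$ is defined. Apply it to the vacuum block, using the double limit of section 3.3. The result lies in $V$, and it is the limit of a combination of $\mathcal F_{1,1}$ and $\mathcal F_{1,3}$. The coefficient of $\mathcal F_{1,3}$ is $D_1$ with $b\to b^{-1}$.

The Gamma functions involving $P_\phi$ have arguments $1+r-(s+1)/p$ and $1-r+(s-1)/p$, so they are finite. For $p\ge3$ the coefficient is finite and non-zero. This forces $h=h_{1,3}=2/p-1$, contradicting (3.3). For $p=2$ the coefficient has a simple pole while $h_{1,3}$ has a simple zero. The limit then contains $z^{-2h}\log z$, so it is not in $V$.

**The case $s=1$, $r\ge2$.** Take $b^2=-p+\eta$ irrational, and let $h=h_{r,1}$ vary with $b$. The blocks $\mathcal F_{1,1},\mathcal F_{3,1},\dots,\mathcal F_{2r-1,1}$ are a basis of solutions of the order-$r$ null-vector equation, and so are their crossed versions [1,4].

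By (iii), their series coefficients have limits at $\eta=0$, where the weights remain distinct. The differential equation depends holomorphically on $\eta$, so both bases also converge as functions.

In the crossed basis, $A$ has eigenvalues $-2(-1)^p\cos\pi m\eta$ with $m$ odd. Therefore

$$A'=\lim_{\eta\to0}\eta^{-2}\big(A+2(-1)^p\big)$$

exists and is diagonal in that basis. In the direct basis it is tridiagonal. Its upward entries are non-zero, because (3.2) has exactly a double zero for $k<r$.

Only crossed blocks belonging to $V$ occur in the expansion of $\mathcal F_{1,1}$, so $(A')^{r-1}\mathcal F_{1,1}\in V$. But this function contains $\mathcal F_{2r-1,1}$, whose weight exceeds both $0$ and $h$. This contradiction proves Result 2.

## 4 Loop Operator Analysis

### 4.1 Overview

Insert a field $\chi(y)$ of weight $h_{2,1}$, and change the momentum at infinity to $P_\infty=P_\phi-b/2$. The null vector of $\chi$ gives the equation [1]

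$$\Big[\frac{\partial_y^2}{b^2}-\Big(\frac1y+\frac1{y-1}\Big)\partial_y+\frac{z(z-1)\,\partial_z}{y(y-1)(y-z)}+\frac h{y^2}+\frac h{(y-z)^2}+\frac h{(y-1)^2}+\frac{\mu-2h}{y(y-1)}\Big]\psi=0. \tag{4.1}$$

Its exponents at $y=\infty$ are $\mu=\frac12bQ+bP_\phi$ and $\mu'=\mu-2bP_\infty$. Given any analytic function $F(z)$, look for a solution

$$\psi_F=(-y)^\mu\sum_{k\ge0}y^{-k}F_k(z),\qquad F_0=F. \tag{4.2}$$

The recursion for $F_k$ divides by $k(k-2bP_\infty)$, which is non-zero by (2.4).

Equation (4.1) is of second order in $y$ but only of first order in $z$. For this reason, (4.2) converges and can be continued in $y$ without shrinking the domain in $z$. This is proved in the appendix.

Take $z$ near $(0,1)$, and base all loops at $y=-2$. Let $M_0$ be continuation along the negative axis, clockwise around $0$, and back. Let $M_\infty$ be continuation counterclockwise around $|y|=2$. With $\lambda=e^{2\pi i\mu}$ and $\lambda'=e^{2\pi i\mu'}$, define

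$$AF=e^{-i\pi bQ}\int_{|y|=2}\frac{dy}{2\pi i\,y}\,(-y)^{-\mu}\,(M_\infty-\lambda')M_0\,\psi_F+\kappa F, \tag{4.3}$$

where $\kappa=2\lambda'e^{-2\pi ibQ}\cos2\pi bP_\phi$.

This definition does not refer to either channel. We obtain (T) by evaluating it near $z=1$, where the path stays away from the colliding points. We obtain (S) near $z=0$, where the path passes through the annulus $|z|<|y|<1$ and returns.

### 4.2 Detailed Analysis

We call the expansion in $z$ at fixed $y$ the *outer* expansion, and the expansion at fixed $y/z$ the *inner* expansion.

**The outer expansion of a block.** Define the hypergeometric operator

$$H_\Delta=\frac{\partial_y^2}{b^2}-\Big(\frac1y+\frac1{y-1}\Big)\partial_y+\frac{\Delta}{y^2}+\frac h{(y-1)^2}+\frac{\mu-\Delta}{y(y-1)}.$$

A solution of $H_\Delta g=0$ is a correlator $\langle P_\infty|\chi(y)\phi(1)|\Delta\rangle$. The Ward identities extend it to descendants $w$ of $|\Delta\rangle$:

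$$g_{L_{-k}w}=\Big[(y-y^{1-k})\partial_y+(k-1)(h+h_{2,1}y^{-k})+\Delta_w-\mu\Big]g_w. \tag{4.4}$$

The null vector of $\chi$ then gives

$$H_{\Delta_w}g_w=-\sum_{k\ge1}y^{-k-2}g_{L_kw}. \tag{4.5}$$

Choose for $g$ the Frobenius solution $(-y)^\mu(1+O(1/y))$. By (4.4), $g_w$ is $(-y)^\mu$ times a series in $1/y$ with constant term $\rho(w)$.

If the block exists, $g_w$ vanishes for every null state $w$. This follows by induction on the level. The right side of (4.5) vanishes by the inductive hypothesis, and $\rho(w)=0$. Condition (2.4) then forces the whole series to vanish.

So $g_w$ is defined on the irreducible module. Using $L_kw_\ell=(\Delta+\ell-k+(k-1)h)w_{\ell-k}$ and summing (4.5) over levels, we find that

$$\psi_{\mathcal F_P}=\sum_{\ell\ge0}z^{\Delta+\ell-2h}\,g_{w_\ell}(y) \tag{4.6}$$

solves (4.1) with the boundary condition (4.2). Each $g_{w_\ell}$ is a differential operator with rational coefficients acting on $g$. It therefore has the same monodromy as $g$.

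**Proof of (T).** Equation (4.1) is invariant under $(y,z)\to(1-y,1-z)$. Thus (4.6) also describes a crossed block, with momentum $P$ at $y=1$ and $P_\phi$ at $y=0$. By the appendix, this expansion converges along the loops in (4.3) when $z$ is close to $1$.

On the two-dimensional space of hypergeometric solutions, $(M_\infty-\lambda')M_0$ has its image in $\mathbb Cg$. It therefore multiplies $g$ by its trace. Since $M_\infty M_0$ is a loop around $y=1$, this trace is

$$2e^{i\pi bQ}\cos2\pi bP-2\lambda'e^{-i\pi bQ}\cos2\pi bP_\phi .$$

Substitution in (4.3) gives the eigenvalue $2\cos2\pi bP$.

Order by order in $1-z$, this calculation commutes with Laurent expansion in $P$. Hence $(A-2\cos2\pi bP)^{k+2}$ annihilates $\mathcal F_P^{(k)}(1-z)$.

**The shift formula for generic momenta.** We next derive (2.5) for formal series, following [10,11]. Put $u=-z/y$ and $v=-y$. For $P\notin\Lambda$ and $P'=P\pm b/2$, the five-point block with these two internal momenta is

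$$\Psi_{P,P'}=u^{\Delta(P)-2h}\,v^{\Delta(P')-2h-h_{2,1}}\sum_{i,j\ge0}c_{ij}u^iv^j,\qquad c_{00}=1.$$

Its outer expansion is (4.6), with $g$ replaced by a Frobenius solution at $y=0$. Its inner expansion has the same structure in the variable $y/z$, with momentum $P'$ at infinity. In both regions, continuation is therefore governed by the leading hypergeometric function.

At a singular point of momentum $\pm\alpha$, let $[\alpha]$ be the Frobenius solution in which $\chi$ fuses with that point to momentum $\alpha+b/2$. Normalize its leading term to be a pure power of $-y$, or of $-y/z$ in the inner region. Along the negative axis, Gauss's connection formula reads $[\alpha]=\sum_\pm K(\alpha,\pm\beta)[\pm\beta]$, with

$$K(\alpha,\beta)=\frac{\Gamma(1-2b\alpha)\,\Gamma(2b\beta)}{\Gamma(\frac12-b\alpha+b\beta+bP_\phi)\,\Gamma(\frac12-b\alpha+b\beta-bP_\phi)}.$$

Start from $\mathcal F_P$ and set $P'=P+b/2$. There is one route to $\mathcal F_{P+b}$:

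1. The outer solution $[P_\infty]$ connects to $[P]$. This is $\Psi_{P,P'}$, whose inner label is $[-P']$.
2. The loop around $0$ converts $[-P']$ into $[P']$. This is $\Psi_{P+b,P'}$, whose outer label is $[-P-b]$.
3. The solution $[-P-b]$ connects back to $[P_\infty]$.

The resulting coefficient is

$$e^{-i\pi bQ}(\lambda-\lambda')\,K(P_\infty,P)\,K(-P-b,P_\infty)\sum_\pm K(-P',\pm P_\phi)\,e^{-i\pi bQ\pm2\pi ibP_\phi}K(\pm P_\phi,P').$$

Write $X=\Gamma(x)^2\Gamma(x+2bP_\phi)\Gamma(x-2bP_\phi)$. By the reflection formula, the sum equals

$$2\pi i\,e^{-i\pi bQ}\,\Gamma(2bP')\,\Gamma(1+2bP')/X .$$

The remaining factors are

$$K(P_\infty,P)K(-P-b,P_\infty)=\frac{\pi\,\Gamma(2bP)\,\Gamma(1+2bP+2b^2)}{X\sin2\pi bP_\infty},\qquad \lambda-\lambda'=-2i\,e^{2\pi ibQ}\sin2\pi bP_\infty .$$

The full product is $D(P)$. Replacing $P$ by $-P$ gives the coefficient of $\mathcal F_{P-b}$. The other routes return to $\mathcal F_P$, and together with $\kappa$ they define $E(P)$.

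For $P\notin\Lambda$, the Frobenius bases in the annulus are non-resonant. All three coefficients are then regular whenever (2.4) holds. In particular, the result extends by continuity to values of $P_\phi$ where individual factors $K$ diverge.

As a check, take $h=h_{2,1}$. Conjugating the eigenvalues in (T) by the $2\times2$ crossing matrix given in [2] yields the upward entry

$$4\sin^2(\pi b^2)\,\frac{\Gamma(1+2b^2)\,\Gamma(2+2b^2)}{\Gamma(1+b^2)\,\Gamma(2+3b^2)},$$

which agrees with $D_1$ in (3.2).

**Proof of (S).** Apply this formal calculation to $F(\eta)=\sum_ja_j\mathcal F_{P_j}$. It passes through an outer series, a double series in $u,v$, and an inner series. After the loop around $0$, it passes through the same types of series in reverse order, and ends with the integral (4.3).

At each order, the coefficient functions are meromorphic in $\eta$, with denominators independent of position. Each step is an analytic continuation, a local expansion, a regrouping of terms, or the final integral.

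The first outer series has no negative powers of $\eta$, because the recursion (4.2) is holomorphic in $\eta$. Continuation, local expansion and regrouping act separately on each Laurent coefficient. A coefficient function vanishes exactly when its local expansion does. So no later series has negative powers of $\eta$ either.

The explicit factors in (4.3) are holomorphic in $\eta$. Hence $\lim\hat AF(\eta)$ exists, and the constant terms of successive series are related by the same operations. With two parameters, the argument is applied to each limit in turn.

Each of the two double series is a sum of finitely many blocks $\Psi$, say $J$ of them. Each block is an eigenvector of the monodromies in $u$ and in $v$. The limit is therefore annihilated by a monic polynomial of degree $J$ in each monodromy. This bounds the powers of logarithms uniformly in the order. So the limit is a finite sum

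$$\sum u^\alpha v^\beta(\log u)^k(\log v)^l\,B_{\alpha\beta kl}(u,v), \tag{4.7}$$

with formal power series $B_{\alpha\beta kl}$.

Now suppose that $\lim F(\eta)$ converges to $F$. By uniqueness in (4.2), the limit of the first outer series is the outer expansion of the actual solution $\psi_F$. The appendix shows that convergence is preserved along paths in the outer and inner regions. Given the form (4.7), it is also preserved across the annulus.

Every limiting series is therefore a convergent expansion of the continuation of $\psi_F$. The last one is the expansion of $AF$, which proves (S).

## Appendix A: Convergence Estimates

The first two estimates adapt the classical Cauchy–Kovalevskaya argument for the heat equation.

**The series at infinity.** Let $F$ be bounded and holomorphic on a disc. Multiplying (4.1) by $y^2$ gives a recursion

$$k(k-2bP_\infty)F_k=\sum_{j<k}\big(j\alpha_{k-j}+\beta_{k-j}+\gamma_{k-j}\,z\partial_z\big)F_j,$$

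where $\alpha_i,\beta_i,\gamma_i$ are polynomials in $z$, bounded on the disc by $CR^i$. Iterating expresses $F_k$ as a sum over at most $2^k$ chains $0=k_0<k_1<\dots<k_n=k$.

For a chain of length $n$, shrink the radius by $\delta/n$ at each step and use Cauchy's estimate. Since $k_j\ge j$, step $j$ costs at most

$$C'R^{k_j-k_{j-1}}\,\frac{k_j+n/\delta}{k_j^2}\le C'R^{k_j-k_{j-1}}\,\frac{1+n/\delta}{j}.$$

Since $n^n\le e^nn!$, we get $|F_k|\le (C'')^k\sup|F|$ on the smaller disc. So (4.2) converges for large $|y|$.

**Continuation in $y$.** Take a path of length $L$ and a closed disc in $z$ on which the coefficients of (4.1) are regular. Treat the $\partial_z$ term as a source for the remaining second-order equation in $y$. Its Green's function is bounded by a constant times the distance along the path.

Shrinking the disc by $\delta/n$ at each step, the $n$th Picard term is bounded by a constant times

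$$\Big(\frac{Cn}{\delta}\Big)^n\frac{L^{2n}}{(2n)!}.$$

This is summable for every $L$ and every $\delta>0$. The solution therefore continues along the whole path, for all $z$ inside the disc.

**Expansions at $z=0$.** Written in terms of $z\partial_z$, equation (4.1) has coefficients holomorphic for $|z|<|y|$. Substituting $\psi=z^\alpha\sum_k(\log z)^k\psi_k$ gives a finite system of the same type. Both estimates apply to it on discs centered at $z=0$.

Thus a convergent expansion of $F$ gives a convergent outer expansion of $\psi_F$, along any path that avoids $y=1$ and the disc. In the variables $\xi=y/z$ and $z$, the equation has the same form, with coefficients holomorphic for $|z\xi|<1$. So inner expansions continue in the same way.

**Passage through the annulus.** Suppose that a solution has a convergent outer expansion whose re-expansion has the form (4.7). We may take the exponents $\alpha$ to be distinct modulo integers, and likewise the $\beta$.

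By the preceding paragraph, the outer expansion converges locally uniformly on the universal cover of $0<|u|<1$, $0<|v|<R$, for some $R>0$. Fix $\alpha$ and $k$, and consider the coefficient of $u^\alpha(\log u)^k$. Each $B_{\alpha\beta kl}$ is a finite combination of its translates under $v\to e^{2\pi i}v$, with coefficients in $v^{-\beta}\mathbb C[\log v]$.

Hence $B_{\alpha\beta kl}$ is holomorphic and single-valued for $|u|<1$ and $0<|v|<R$. Its negative Laurent coefficients in $v$ vanish order by order in $u$, so it extends to $v=0$. The series (4.7) therefore converges.

Setting $v=z/u$ at fixed $u$ gives a convergent inner expansion. Exchanging $u$ and $v$ gives the passage in the other direction.
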